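\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Oi}{\Omega_\infty}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\ocap}{\overline{\operatorname{cap}}}
\newcommand{\icap}{\underline{\operatorname{cap}}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
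\allowdisplaybreaks

\begin{document}

\title[Capacitability and infinity sets]{Capacitability and infinity sets for the $p$-parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which sets are infinity sets of superparabolic functions for the degenerate $p$-parabolic equation, with no further assumption on the set or the function. For every $1<p<\infty$ we also prove that all Borel sets are capacitable for the nonlinear parabolic capacity, and that the infinity sets of superparabolic functions in $L^{|p-2|}_{\loc}$ are precisely the $G_\delta$ sets of zero capacity. For $p\ne2$ and at least two space dimensions, the exponent $|p-2|$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

One of the first tasks of a potential theory is to describe the sets on which a supersolution can be infinite. For the Laplace equation the answer is due to Evans \cite{E}, Deny \cite{D} and Choquet \cite{C1}: they are the $G_\delta$ sets of zero capacity. Kilpel\"ainen \cite{Ki} extended this to elliptic equations of $p$-Laplace type. For background see \cite{HKM}, and see \cite{P,W} for the heat equation.

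We study this question for the $p$-parabolic equation
\begin{equation}\label{eq}
 u_t-\dive(|\nabla u|^{p-2}\nabla u)=0,\qquad 1<p<\infty,
\end{equation}
in $\Oi=\Omega\times(0,\infty)$, with emphasis on the degenerate case $p>2$. Sets are measured by the \emph{nonlinear parabolic capacity} of Kinnunen, Korte, Kuusi and Parviainen \cite{KKKP},
\begin{equation}\label{cap}
 \capa(E)=\sup\{\mu(\Oi):\spt\mu\subset E,\ 0\le u_\mu\le1\}.
\end{equation}
Here $u_\mu$ solves \eqref{eq} with the nonnegative Radon measure $\mu$ on the right-hand side and zero initial and lateral values.

Kuusi, Lindqvist and Parviainen \cite{KLP} showed that for $p>2$ a superparabolic function either belongs to the Barenblatt class $\mathfrak B$, or belongs to a class $\mathfrak M$ whose members blow up on a whole time slice. Avelin and Saari \cite{AS} considered \emph{interior polar sets}. These are the Borel sets contained in $\{u=\infty\}$ for a superparabolic $u$ that is bounded above outside a compact subset of $\Oi$. Using \cite{AKP,KKKP}, they proved for $p>2$ that these are the compactly contained \emph{capacitable} sets of zero capacity, and they left open whether every Borel set is capacitable.

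Moring and Scheven \cite{MS} treated all $p>1$. They proved that $\{u=\infty\}$ has zero capacity under an integrability condition, which for $p>2n/(n+1)$ describes the Barenblatt class. They showed that the condition is sharp for $p>2$ and asked whether it can be relaxed for $p<2$. Their variational capacity is comparable with \eqref{cap} on compact sets and has monotone convergence properties of its own, but such a comparison can give outer regularity of \eqref{cap} only up to a constant factor. More recently, Avelin and Parviainen \cite{AP} used \eqref{cap} to prove a Wiener criterion.

In Section \ref{s.cap} we prove that the outer capacity associated with \eqref{cap} is a Choquet capacity for every $p>1$. Hence all Borel sets are capacitable, which answers the question in \cite{AS}. We do not prove strong subadditivity. It is replaced by an approximate version, which comes from an energy estimate for convex combinations of potentials.

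In Section \ref{s.polar} we prove, again for every $p>1$, that $E$ is \emph{equal} to the infinity set of a superparabolic function in $L^{|p-2|}_{\loc}$ if and only if $E$ is a $G_\delta$ set of zero capacity. In particular, capacitability can be deleted from the theorem of \cite{AS}.

Section \ref{s.M} contains the main result, Theorem \ref{main}, in which $p>2$ and the function is unrestricted. Let $\T(E)$ be the set of times near which $E$ has positive outer capacity. Then $E$ is the infinity set of a superparabolic function if and only if $E$ is a $G_\delta$ set, $\T(E)$ is nowhere dense, and $E$ contains the whole time slice at every time which $\T(E)$ approaches from below.

In Section \ref{s.sharp} we show that the exponent $|p-2|$ is optimal when $n\ge2$. Together with Section \ref{s.polar}, this answers the question in \cite{MS} in these dimensions. For $p<2$ we do not classify the infinity sets of functions outside $L^{2-p}_{\loc}$.

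\section{Preliminaries}

\subsection{Parabolic spaces}
Throughout, $\Omega\subset\R^n$ is a smooth bounded domain, points of $\R^{n+1}$ are written $z=(x,t)$, and $1<p<\infty$ unless stated otherwise. We put $p'=p/(p-1)$, $A(\xi)=|\xi|^{p-2}\xi$ and $f\vee g=\max\{f,g\}$. The space $\V=L^p(0,\infty;W^{1,p}_0(\Omega))$ has the norm $\|\nabla u\|_p$. Unless otherwise indicated, integrals are over $\Oi$ and with respect to $\mathrm dx\de t$. The condition $u\in L^{|p-2|}_{\loc}$ is understood to be void when $p=2$.

\subsection{The equation}
A function $u$ which belongs locally to $L^p(W^{1,p})$ is a \emph{weak supersolution} if $\mu_u:=u_t-\dive A(\nabla u)$ is a nonnegative distribution. Then $\mu_u$ is a Radon measure, the \emph{Riesz measure} of $u$. If $u$ is continuous and $\mu_u=0$, then $u$ is \emph{$p$-parabolic}. Uniformly bounded $p$-parabolic functions are locally equicontinuous \cite[Chapters III and IV]{DB}.

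\begin{definition}
A function $u:\Theta\to(-\infty,\infty]$ on an open set $\Theta$ is \emph{superparabolic} if it is lower semicontinuous, finite on a dense set, and has the following property. Whenever $Q\Subset\Theta$ is a space-time cylinder and $h\in C(\overline Q)$ is $p$-parabolic in $Q$ with $h\le u$ on the parabolic boundary of $Q$, we have $h\le u$ in $Q$.
\end{definition}

\begin{theorem}[{\cite{KL}, \cite[Lemmas 2.13 and 2.14]{MS}}]\label{t.basic}
A locally bounded function is superparabolic if and only if it is a weak supersolution and equals its essential lower limit at every point. A superparabolic function which is locally in $L^p(W^{1,p})$ is a weak supersolution.
\end{theorem}

Thus, for locally bounded functions, superparabolicity is a local property, and it is preserved by adding a continuous nondecreasing function of $t$. It is also preserved by finite minima, and by increasing limits that are finite on a dense set.

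For $p>2$ we need two results from \cite{KLP}. We call $s$ a \emph{blow-up time} of $u$ if
\begin{equation}\label{blow}
 \lim_{(y,t)\to(x,s),\ t>s}u(y,t)=\infty
\end{equation}
for every $x\in\Omega$.

\begin{theorem}[\cite{KLP}]\label{t.KLP}
Let $p>2$ and let $u$ be superparabolic in $\Omega\times(a,b)$. If $u$ has no blow-up time in $(a,b)$, then $u\in\mathfrak B$, that is, $u\in L^q_{\loc}$ for all $q<p-1+p/n$.
\end{theorem}

The second result is the existence of the friendly giant \cite[Section 3]{KLP}. For each smooth bounded domain $D$ there is $\mathfrak U_D\in C(\overline D)$, positive in $D$ and zero on $\partial D$, such that
\[
 \Gamma_D(x,t)=\mathfrak U_D(x)\,t^{-1/(p-2)}
\]
is $p$-parabolic in $D\times(0,\infty)$. The following lemma is also essentially from \cite{KLP}.

\begin{lemma}\label{l.giant}
Let $p>2$ and $u:D\times(s,T)\to[0,\infty]$. Suppose that $\min\{u,M\}$ is superparabolic for every $M$, and that \eqref{blow} holds for every $x\in D$. Then $u(x,t)\ge\Gamma_D(x,t-s)$ in $D\times(s,T)$.
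\end{lemma}

\begin{proof}
For $\sigma>0$ and $t\ge s$, the function $h=\Gamma_D(x,t-s+\sigma)-\sigma$ is bounded by some $M$ and is negative for $x$ outside some smooth domain $D'\Subset D$. By \eqref{blow} and compactness, $u\ge M$ on $\overline{D'}\times(s,s+\delta]$ for some $\delta>0$. Comparison gives $h\le\min\{u,M\}$. Let $\sigma\to0$.
\end{proof}

\subsection{Obstacle problem}
By an \emph{obstacle} we mean a nonnegative function $\psi\in C_c(\Oi)$. There is a smallest superparabolic function $R^\psi\ge\psi$ in $\Oi$, which we call the \emph{potential} of $\psi$. It is continuous up to the parabolic boundary and vanishes there. Its Riesz measure $\mu_\psi$ satisfies
\begin{equation}\label{contact}
 \spt\mu_\psi\subset\spt\psi\cap\{R^\psi=\psi\}.
\end{equation}
See \cite{KKS} and \cite[Proposition 2.12, Lemmas 2.16 and 2.17]{MS}. We write
\[
 m(\psi)=\mu_\psi(\Oi)<\infty .
\]

Clearly $R^\psi\le\sup\psi$, and $R^\psi$ increases with $\psi$. Moreover, $R^\psi\to0$ uniformly as $t\to\infty$. Indeed, choose $\zeta(x)=L-c|x|^{p'}$ with $-\dive A(\nabla\zeta)=1$ and $1\le\zeta\le L$ in $\Omega$. Let $\alpha(t)=\sup\psi$ until $\spt\psi$ has ended, and let $\alpha\ge0$ solve $L\alpha'=-\alpha^{p-1}$ afterwards. Then $\alpha\zeta$ is a supersolution above $\psi$. Consequently the sets $\{R^\psi\ge\delta\}$, $\delta>0$, are compact.

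\subsection{Capacity and capacitability}
Starting from \eqref{cap} for compact sets, define for $E\subset\Oi$
\begin{align*}
 \icap(E)&=\sup\{\capa(K):K\subset E,\ K\text{ compact}\},\\
 \ocap(E)&=\inf\{\icap(U):E\subset U\subset\Oi,\ U\text{ open}\}.
\end{align*}
For Borel sets we write $\capa=\icap$, which is consistent with \eqref{cap} by \cite[Lemma 5.5]{KKKP}. As in \cite{AS}, a set $E$ is \emph{capacitable} if $\icap(E)=\ocap(E)$.

For compact $K$, let $R_K$ be the infimum of all superparabolic functions above $1_K$. It agrees almost everywhere with its lower semicontinuous regularization $\widehat R_K$.

\begin{theorem}[{\cite[Theorem 5.7, Lemma 5.8]{KKKP}, \cite[Lemmas 3.2 and 3.3]{MS}}]\label{t.compact}
For compact $K\subset\Oi$ we have $\capa(K)=\mu_{\widehat R_K}(\Oi)<\infty$. The capacity is continuous along decreasing sequences of compact sets.
\end{theorem}

In particular $\ocap(K)=\capa(K)$. For open $U$, let $\C(U)$ be the set of obstacles $\psi\le1$ with $\spt\psi\subset U$. We shall use the formulas
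\begin{equation}\label{capm}
 \capa(K)=\lim_{j\to\infty} m(\psi_j)\quad\text{if }\psi_j\downarrow1_K,
 \qquad
 \capa(U)=\sup_{\psi\in\C(U)}m(\psi).
\end{equation}
To see the first, note that if $v\ge1_K$ is superparabolic and $\eps>0$, then $v+\eps\ge\psi_j$ for large $j$. Hence $R^{\psi_j}\downarrow R_K$. Riesz measures converge weakly under bounded almost everywhere convergence \cite[Lemma 2.2]{MS}, and here they are supported in a fixed compact set. The second formula follows from the first, since $\mu_\psi$ is admissible for $\capa(\spt\psi)$ when $\psi\le1$.

\subsection{Useful results}
The lemmas below are variants of standard tools: the chain rule, the Kato and Lewy--Stampacchia inequalities, and the truncation argument of Boccardo and Murat \cite{BM}. Since all potentials are continuous, the proofs are short.

Consider a finite linear combination of potentials, and put
\begin{equation}\label{comb}
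 f=\sum_i c_iR^{\psi_i},\qquad F=\sum_i c_iA(\nabla R^{\psi_i}),\qquad \nu=\sum_i c_i\mu_{\psi_i},
\end{equation}
so that $f_t-\dive F=\nu$. For a function $h$ on $\R$ we write $H(s)=\int_0^sh$.

\begin{lemma}\label{l.test}
For $h\in C^1(\R)$ and $\eta\in C_c^\infty(\Oi)$,
\begin{equation}\label{local}
 \int\big(-H(f)\eta_t+F\cdot\nabla(\eta h(f))\big)=\int\eta h(f)\de\nu .
\end{equation}
Every potential $v=R^\psi$ belongs to $\V$, and
\begin{equation}\label{energy}
 \int|\nabla v|^p=\int v\de\mu_\psi\le m(\psi)\sup\psi .
\end{equation}
If $h$ is continuous and piecewise linear with $h(0)=0$, and $\kappa\in\{0,1\}$, then
\begin{equation}\label{global}
 \int e^{-\kappa t}\big(\kappa H(f)+F\cdot\nabla h(f)\big)=\int e^{-\kappa t}h(f)\de\nu .
\end{equation}
\end{lemma}

\begin{proof}
Mollify the equation $f_t-\dive F=\nu$ in space and time, and multiply by $\eta h(f_\sigma)$, where $f_\sigma$ is the mollification of $f$. Since $f_\sigma\to f$ locally uniformly, $\nabla f_\sigma\to\nabla f$ in $L^p_{\loc}$ and $F_\sigma\to F$ in $L^{p'}_{\loc}$, we obtain \eqref{local}.

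If $h$ vanishes near $0$, then $h(f)$ and $H(f)$ have compact support, and we may take $\eta=e^{-\kappa t}$. For $f=v$ and $\kappa=0$, choose such functions with $0\le h'\uparrow1$ on $(0,\infty)$. Monotone convergence gives \eqref{energy}. It follows that $F\cdot\nabla f\in L^1(\Oi)$ in \eqref{comb}. Now \eqref{global} follows by approximating $h$ and using dominated convergence, because $\nabla f=0$ almost everywhere on each level set of $f$.
\end{proof}

By \eqref{capm} and \eqref{energy}, nonempty open sets have positive capacity.

\begin{lemma}\label{l.kato}
If $\psi\le\chi$ are obstacles, then $\mu_\chi\le\mu_\psi$ on the set $\{R^\chi=R^\psi\}$.
\end{lemma}

\begin{proof}
Take $f=R^\chi-R^\psi\ge0$, so that $F\cdot\nabla f\ge0$. Let $h\in C^1(\R)$ be nonincreasing, with $h(0)=1$ and $h=0$ on $[1,\infty)$. Apply \eqref{local} with $h(\cdot/k)$ and $\eta\ge0$, and discard the nonpositive term containing $h'$. As $k\to0$ we get
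\[
 \int_{\{f=0\}}\eta\de\nu\le\int_{\{f=0\}}F\cdot\nabla\eta=0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{l.max}
Let $\psi,\chi,\psi_1,\dots,\psi_l$ be obstacles.
\begin{enumerate}
\item If $\theta=\psi_1\vee\dots\vee\psi_l$, then $m(\theta)\le\sum_km(\psi_k)$ and
$\int|\nabla R^\theta|^p\le\sum_km(\psi_k)\sup\psi_k$.
\item $\int e^{-t}(R^{\psi\vee\chi}-R^\psi)\le m(\chi)$.
\item If $\chi\le M$ and $\spt\chi\subset U$ with $U$ open, then $m(\chi)\le C(p,M)\capa(U)$.
\item $\ocap$ is countably subadditive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{contact}, the sets $\{R^\theta=\psi_k\}$ cover $\spt\mu_\theta$. On the $k$th set we have $R^\theta=R^{\psi_k}\le\sup\psi_k$, and $\mu_\theta\le\mu_{\psi_k}$ by Lemma \ref{l.kato}. Both claims follow, the second by \eqref{energy}.

(2) Put $w=R^{\psi\vee\chi}$ and $f=w-R^\psi$. Use \eqref{global} with $\kappa=1$ and $h(s)=\min\{s_+/k,1\}$, and let $k\to0$. This gives $\int e^{-t}f\le\mu_w(\{f>0\})$. On $\spt\mu_w\cap\{f>0\}$ we have $w=\chi$, and there $\mu_w\le\mu_\chi$ as in (1).

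(3) An estimate of this kind appears in \cite{KKKP}. Choose $\varphi\in\C(U)$ equal to $1$ on $\spt\chi$, and put $v=R^\chi$, $w=R^\varphi$. Apply \eqref{global} to $f=v+w$ with $h(s)=s$ and $\kappa=0$, and subtract the identities \eqref{energy} for $v$ and $w$. We obtain
\begin{align*}
 m(\chi)&\le\int w\de\mu_\chi+\int v\de\mu_\varphi
 =\int\big(A(\nabla v)\cdot\nabla w+A(\nabla w)\cdot\nabla v\big)\\
 &\le(Mm(\chi))^{1/p'}m(\varphi)^{1/p}+m(\varphi)^{1/p'}(Mm(\chi))^{1/p}.
\end{align*}
Hence $m(\chi)\le C(p,M)m(\varphi)$.

(4) A compact subset of a union of two open sets is a union of two compact sets, one in each. Thus (1) and \eqref{capm} give finite subadditivity on open sets. Countable subadditivity on open sets follows by compactness, and it passes to $\ocap$.
\end{proof}

\begin{lemma}\label{l.stab}
Let $V\Subset\Oi$ be open and $\Lambda,\eps>0$. There is $\delta>0$ with the following property. If $u$ and $w$ are potentials of obstacles bounded by $1$, their Riesz masses are at most $\Lambda$, and $\|w-u\|_{L^1(V)}<\delta$, then
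\[
 \int_V\big(|\nabla w-\nabla u|+|A(\nabla w)-A(\nabla u)|\big)\le\eps .
\]
\end{lemma}

\begin{proof}
For every $\theta>0$ there is $C_\theta$ such that
\[
 |\xi-\zeta|+|A(\xi)-A(\zeta)|\le\theta(1+|\xi|^p+|\zeta|^p)+C_\theta(A(\xi)-A(\zeta))\cdot(\xi-\zeta).
\]
Indeed, the set where the left-hand side is at least the first term on the right is compact and does not meet the diagonal. Formula \eqref{global}, with $\kappa=0$ and $h$ the truncation at the levels $\pm k$, gives
\[
 \int_{\{|w-u|<k\}}(A(\nabla w)-A(\nabla u))\cdot\nabla(w-u)\le2k\Lambda .
\]
By \eqref{energy}, the part of the integral in the statement over $\{|w-u|<k\}$ is therefore at most $\theta(|V|+2\Lambda)+2C_\theta k\Lambda$. Choose $\theta$ and then $k$ so that this is at most $\eps/2$. The rest of $V$ has measure at most $\delta/k$. By H\"older's inequality and \eqref{energy}, it contributes at most $\eps/2$ when $\delta$ is small.
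\end{proof}

\section{Capacitability}\label{s.cap}

Strong subadditivity would imply that
\[
 \capa(G\cup U)\le\capa(G)+\capa(U)-\ocap(E)
\]
for all open sets $G,U\supset E$. The next lemma is a qualitative substitute, and its point is that $U$ does not depend on $G$. Mazur's lemma is a familiar tool for variational capacities. Here we apply it to the potentials and their fluxes simultaneously. Convex combinations of potentials need not be supersolutions of \eqref{eq}, but they still satisfy the linear identity following \eqref{comb}.

\begin{lemma}\label{l.absorb}
Let $E\Subset\Oi$ be arbitrary and let $\Lambda,\eps>0$. There is an open set $U\supset E$ such that
\[
 \capa(G\cup U)\le\capa(G)+\eps
\]
for every open set $G$ with $E\subset G\subset\Oi$ and $\capa(G)\le\Lambda$.
\end{lemma}

\begin{proof}
Fix open sets $E\subset U_0\Subset V\Subset\Oi$ and $\eta\in C_c^\infty(V)$ with $0\le\eta\le1$ and $\eta=1$ on $U_0$. Put $\Lambda_1=\Lambda+\capa(U_0)$. The number $\delta\in(0,1)$ below will be chosen depending only on $p$, $\eps$, $\Lambda_1$, $V$ and $\eta$.

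\emph{Step 1: the choice of $U$.} Let $X=\V\times L^{p'}(\Oi;\R^n)$ and $\Phi(v)=(v,A(\nabla v))$. Let $\mathcal P$ be the closure in $L^1_{\loc}$ of $\{R^\varphi:\varphi\in\C(U_0)\}$. By \eqref{energy}, $\Phi(\mathcal P)$ is bounded in the reflexive space $X$. By Lemma \ref{l.stab}, the gradients and fluxes of an $L^1_{\loc}$-convergent sequence of these potentials converge in $L^1_{\loc}$. The conclusion of that lemma therefore extends to $\mathcal P$. Consequently,
\begin{equation}\label{weak}
 v_j\to v\text{ in }L^1_{\loc},\quad v_j\in\mathcal P
 \qquad\Longrightarrow\qquad
 \Phi(v_j)\rightharpoonup\Phi(v)\text{ in }X .
\end{equation}

For open $O\subset U_0$ put $P_O=\sup\{R^\varphi:\varphi\in\C(O)\}$. This is the increasing limit of $R^{\varphi_i}$ whenever $\varphi_i\in\C(O)$ increase and are eventually equal to $1$ on each compact subset of $O$. Thus $P_O\in\mathcal P$, and $P_O$ increases with $O$.

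Choose open sets $U_0\supset U_1\supset U_2\supset\dots\supset E$ such that $\int e^{-t}P_{U_j}$ tends to the infimum of $\int e^{-t}P_O$ over all open $O$ with $E\subset O\subset U_0$. Let $P=\lim_j P_{U_j}$. If $G\supset E$ is open, then $P_{U_j\cap G}\le P_{U_j}$, and minimality shows that
\begin{equation}\label{samelimit}
 P_{U_j\cap G}\to P\quad\text{in }L^1_{\loc}.
\end{equation}
By \eqref{weak} and Mazur's lemma there is a convex combination
\[
 Y=\sum_{j=1}^J\alpha_j\Phi(P_{U_j})\qquad\text{with}\qquad\|Y-\Phi(P)\|_X<\delta .
\]
We take $U=U_J$.

\emph{Step 2: two convex combinations.} Let $G$ be as in the statement. Closed convex sets are weakly closed. Hence, by \eqref{weak} and \eqref{samelimit}, $\Phi(P)$ lies in the closed convex hull of $\{\Phi(R^\varphi):\varphi\in\C(G\cap U)\}$. Choose a finite convex combination $(v_0,F_0)$ of these elements within distance $\delta$ of $\Phi(P)$. Let $\nu_0$ be the same combination of their Riesz measures, and let $K_0\subset G\cap U$ be the union of the supports of their obstacles.

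We claim that if $\psi\in\C(G)$ and $\chi\in\C(U)$ are both equal to $1$ on $K_0$, then
\begin{equation}\label{claim}
 m(\psi\vee\chi)\le m(\psi)+\eps .
\end{equation}
Put $L=\spt\chi$. Since $L\subset U_j$ for $j\le J$, the element $Y$ lies in the closed convex hull of $\{\Phi(R^\varphi):\varphi\in\C(U_0),\ \varphi=1\text{ on }L\}$. Choose a finite convex combination $(v_1,F_1)$ of these elements within distance $\delta$ of $Y$, and let $\nu_1$ be the corresponding measure. With $u=R^\psi$ and $w=R^{\psi\vee\chi}$ we have
\begin{equation}\label{order}
 v_0\le u\le w\le1,\qquad v_0\le v_1,\qquad v_1=1\text{ on }L,\qquad\spt\nu_0\subset L .
\end{equation}
Moreover, $g=v_1-v_0$ and $F_*=F_1-F_0$ satisfy $\|\nabla g\|_p\le3\delta$ and $\|F_*\|_{p'}\le3\delta$.

\emph{Step 3: the energy estimate.} Put $f=w-u-g$ and $F=A(\nabla w)-A(\nabla u)$. Then
\[
 f_t-\dive(F-F_*)=\mu_w-\mu_u-\nu_1+\nu_0 .
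\]
On $L$ we have $f=(w-1)+(v_0-u)\le0$ by \eqref{order}. On $\spt\mu_w\setminus L$ we have $w=\psi$ by \eqref{contact}, so that $w=u$ and $f=-g\le0$. Thus $f_+$ vanishes on the supports of $\mu_w$ and $\nu_0$. Formula \eqref{global} with $h(s)=s_+$ and $\kappa=1$ gives
\[
 \frac12\int e^{-t}f_+^2+\int_{\{f>0\}}e^{-t}(F-F_*)\cdot\nabla f\le0 .
\]
Since $F\cdot\nabla(w-u)\ge0$, we have $(F-F_*)\cdot\nabla f\ge-|F||\nabla g|-|F_*||\nabla f|$. The Riesz masses of $u$ and $w$ are at most $\Lambda_1$ by Lemma \ref{l.max}(1), and so are their energies by \eqref{energy}. Therefore $\int e^{-t}f_+^2\le C(p,\Lambda_1)\delta$. As $0\le w-u\le f_++g$, we conclude that
\begin{equation}\label{close}
 \|w-u\|_{L^1(V)}\le C(p,\Lambda_1,V)\,\delta^{1/2}.
\end{equation}

\emph{Step 4: conclusion.} We saw that $w=u$ on $\spt\mu_w\setminus L$. By Lemma \ref{l.kato}, $\mu_w\le\mu_u$ outside $L$. Since $\eta=1$ on $L$,
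\[
 m(\psi\vee\chi)-m(\psi)\le\int\eta\de(\mu_w-\mu_u)=\int\big(-(w-u)\eta_t+F\cdot\nabla\eta\big).
\]
By \eqref{close} and Lemma \ref{l.stab}, this is at most $\eps$ if $\delta$ was chosen small enough. This proves \eqref{claim}.

Finally, a compact set $K\subset G\cup U$ is contained in $K_1\cup K_2$ for some compact sets $K_0\subset K_1\subset G$ and $K_0\subset K_2\subset U$. Take $\psi_j\in\C(G)$ and $\chi_j\in\C(U)$ decreasing to $1_{K_1}$ and $1_{K_2}$. By \eqref{capm} and \eqref{claim},
\[
 \capa(K)\le\lim_{j\to\infty}m(\psi_j\vee\chi_j)\le\capa(G)+\eps .\qedhere
\]
\end{proof}

\begin{theorem}\label{t.choquet}
Let $1<p<\infty$. For arbitrary sets $E_1\subset E_2\subset\dots\subset\Oi$,
\[
 \ocap\Big(\bigcup_jE_j\Big)=\lim_{j\to\infty}\ocap(E_j).
\]
Every analytic subset of $\Oi$, and in particular every Borel set, is capacitable.
\end{theorem}

\begin{proof}
Only the inequality $\le$ needs proof, and we may assume that the limit $c$ is finite. Intersecting the sets with a compact exhaustion of $\Oi$, we may also assume that $E_j\Subset\Oi$. Let $0<\eps<1$, and let $U_j\supset E_j$ be given by Lemma \ref{l.absorb} with the parameters $c+2$ and $2^{-j}\eps$.

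Fix $k$ and choose an open set $G\supset E_k$ with $\capa(G)\le c+\eps$. It contains $E_1,\dots,E_k$, so we can add $U_1,\dots,U_k$ to it one at a time, and the capacity never exceeds $c+2\eps$. Hence $\capa(U_1\cup\dots\cup U_k)\le c+2\eps$ for every $k$. By compactness, $\capa(\bigcup_jU_j)\le c+2\eps$, which proves the first assertion.

By Theorem \ref{t.compact}, $\ocap$ equals $\capa$ on compact sets and is continuous along decreasing sequences of them. Thus $\ocap$ is a Choquet capacity, and the second assertion is Choquet's capacitability theorem \cite{C2}.
\end{proof}

From now on, $E$ has \emph{zero capacity} if $\ocap(E)=0$. For Borel sets this is equivalent to $\capa(E)=0$.

\section{Polarity}\label{s.polar}

We begin with the size of superlevel sets. For $p\ge2$, and under stronger integrability for $p<2$, such estimates are in \cite{KKKP,MS}. What is new below is the exponent $2-p$.

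\begin{lemma}\label{l.level}
Let $u\in L^{|p-2|}_{\loc}$ be superparabolic in $\Theta=\Omega\times(a,b)\subset\Oi$, and let $V_0\Subset\Theta$ be open. Then
\[
 \lim_{\lambda\to\infty}\capa(V_0\cap\{u>\lambda\})=0 .
\]
\end{lemma}

\begin{proof}
If $p\ge2$, then $u\in L^{p-1}_{\loc}$. For $p=2$ this is classical \cite{W}. For $p>2$, the giant is not in $L^{p-2}$ up to $t=0$, so Lemma \ref{l.giant}, applied in a small cylinder after adding a constant, shows that $u$ has no blow-up time. Then Theorem \ref{t.KLP} applies. In all cases $u$ is finite almost everywhere.

Choose cylinders $V_0\Subset V\Subset V'\Subset\Theta$. After adding a constant we may assume that $u\ge1$ in $V'$. Put $u_\lambda=\min\{u,\lambda\}$. For $0<\beta<1$, the Caccioppoli inequality \cite[Lemma 2.3]{MS} gives
\[
 \int_Vu_\lambda^{-1-\beta}|\nabla u_\lambda|^p\le C\int_{V'}\big(u^{p-1-\beta}+u^{1-\beta}\big),
\]
with $C$ independent of $\lambda$. Take $\beta=p-1$ if $p<2$, and $\beta=1/(2p-2)$ if $p\ge2$. Then the right-hand side is finite, and $q=1+\beta\le\min\{p,p'\}$. Hence $g=\sup_\lambda|\nabla u_\lambda|$ satisfies $u^{-q}g^p\in L^1(V)$. By dominated convergence,
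\begin{equation}\label{small}
 \lambda^{-q}\int_V|\nabla u_\lambda|^p=\int_{V\cap\{u<\lambda\}}\Big(\frac u\lambda\Big)^qu^{-q}g^p\to0
 \qquad\text{as }\lambda\to\infty .
\end{equation}

Fix a nonnegative $\eta\in C_c^\infty(V)$ equal to $1$ on $V_0$. Let $\chi\in\C(V_0\cap\{u>\lambda\})$ and $v=R^\chi$. For small $\sigma$, the mollification $\varphi_\sigma$ of $u_\lambda$ equals $\lambda$ on $\spt\chi$ and satisfies $\partial_t\varphi_\sigma\ge\dive(A(\nabla u_\lambda))_\sigma$ on $\spt\eta$. Test the equation of $v$ with $\eta\varphi_\sigma$, use this inequality and $\eta v\ge0$, and let $\sigma\to0$. We get
\[
 \lambda m(\chi)\le\int\big(-vu_\lambda\eta_t+A(\nabla v)\cdot\nabla(\eta u_\lambda)+A(\nabla u_\lambda)\cdot\nabla(\eta v)\big).
\]
Since $0\le v\le1$ and $\|\nabla v\|_p^p\le\capa(V_0)$, it follows that
\[
 m(\chi)\le\frac C\lambda\Big(\|u_\lambda\|_{L^p(V)}+\|\nabla u_\lambda\|_{L^p(V)}+\|\nabla u_\lambda\|_{L^p(V)}^{p-1}\Big),
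\]
with $C$ independent of $\chi$ and $\lambda$. The first term tends to zero by dominated convergence, and the other two by \eqref{small}. Now use \eqref{capm}.
\end{proof}

The same conclusion can be drawn for the one-sided infinities of \cite{KLP},
\[
 \Xi^\downarrow(u)=\Big\{(x,t):\lim_{s\downarrow t}u(x,s)=\infty\Big\}\supset\{u=\infty\}.
\]

\begin{corollary}\label{c.null}
If $u$ is as in Lemma \ref{l.level}, then $\Xi^\downarrow(u)$ and $\{u=\infty\}$ have zero capacity.
\end{corollary}

\begin{proof}
Let $V_0\Subset\Theta$ be open, $G=V_0\cap\{u>\lambda\}$ and $G_i=G-(0,1/i)$. For large $i$ we have $G_i\Subset\Oi$. Then $\capa(G_i)=\capa(G)$, because the equation is autonomous and potentials vanish until their obstacles begin. The set $\Xi^\downarrow(u)\cap V_0$ is contained in the increasing union of the sets $\bigcap_{i\ge j}G_i$. By Theorem \ref{t.choquet}, its outer capacity is at most $\capa(G)$. Let $\lambda\to\infty$ and use countable subadditivity.
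\end{proof}

We turn to the construction of prescribed infinity sets. Its outline is that of Deny \cite{D}, with sums of potentials replaced by maxima of obstacles. As in \cite{AP}, we control the effect of each new obstacle at a point independently of the obstacles already present. Here the soft estimate of Lemma \ref{l.max}(2) is enough for that purpose. The parameters $a$ and $b$ will be needed in Section \ref{s.M}.

\begin{proposition}\label{p.construct}
Let $E\subset\Oi$ be a nonempty $G_\delta$ set and let $0\le a<b\le\infty$, where $p>2$ if $a>0$. Put $I=(a,b]\cap\R$. Suppose that $E\cap(\Omega\times(a,b))$ has zero capacity. Then there is an increasing sequence of potentials whose limit $u$ has the following properties.
\begin{enumerate}
\item $\{u=\infty\}\cap(\Omega\times I)=E\cap(\Omega\times I)$.
\item If $a>0$, then $u(x,t)\ge\Gamma_\Omega(x,t-a)$ for $t>a$.
\item If $a=0$ and $b=\infty$, then $u\in\V$. If in addition $E\Subset\Oi$, then $u$ is bounded outside a compact subset of $\Oi$.
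\end{enumerate}
\end{proposition}

Note that nothing is assumed about the size of $E$ in the slice $t=b$.

\begin{proof}
\emph{Step 1: a covering.} Write $E=\bigcap_jG_j$ with decreasing open sets $G_j\subset\Oi$, and with $G_1\Subset\Oi$ if $E\Subset\Oi$. Cover each $G_j$ by Euclidean Whitney balls $B$ such that $2B\subset G_j$ and each point lies in only finitely many of the balls $2B$. List the balls of all these coverings as $B_1,B_2,\dots$. Every point of $E$ lies in infinitely many $B_k$, and every point outside $E$ lies in only finitely many $2B_k$. Let $r_l$ be the minimum of $1/l$ and the radii of $B_1,\dots,B_l$.

By equicontinuity and translation invariance, there is $0<\eps_l<2^{-l}/l$ with the following property. If $h_1,h_2$ are $p$-parabolic in a ball $B(z,r_l)$ with values in $[0,2l]$, and $B^-(z,r_l)$ is the earlier half of this ball, then
\begin{equation}\label{equi}
 \int_{B^-(z,r_l)}|h_1-h_2|\le e^l\eps_l
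 \quad\Longrightarrow\quad|h_1(z)-h_2(z)|\le2^{-l}.
\end{equation}

\emph{Step 2: the obstacles.} By Lemma \ref{l.max}(3) there is an open set $U_k'$ with
\[
 E\cap B_k\cap(\Omega\times(a,b))\subset U_k'\subset B_k
\]
such that $m(\chi')\le\eps_k/2$ for all obstacles $\chi'\le k$ supported in $U_k'$. If $b<\infty$, put $U_k''=B_k\cap\{|t-b|<\tau_k\}$, where $4k\tau_k|\Omega|=\eps_k$. If $b=\infty$, put $U_k''=\emptyset$.

Choose obstacles $\chi'_{k,j}$ and $\chi''_{k,j}$, supported in $U_k'$ and $U_k''$, which increase to $k1_{U_k'}$ and $k1_{U_k''}$ as $j\to\infty$. Let $\chi_{k,j}=\chi'_{k,j}\vee\chi''_{k,j}$. Then for every obstacle $\psi$,
\begin{equation}\label{add}
 \int_{\Omega\times(0,b)}e^{-t}\big(R^{\psi\vee\chi_{k,j}}-R^\psi\big)\le\eps_k .
\end{equation}
Indeed, adding $\chi'_{k,j}$ costs at most $\eps_k/2$ by Lemma \ref{l.max}(2). Adding $\chi''_{k,j}$ to any obstacle raises its potential by at most $\gamma(t)$, where $\gamma$ is continuous and nondecreasing, $\gamma=0$ for $t\le b-2\tau_k$, and $\gamma=k$ for $t\ge b-\tau_k$. This costs at most $2k\tau_k|\Omega|=\eps_k/2$.

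If $a=0$, put $\chi_{0,j}=0$ and $\Gamma=0$. If $a>0$, let $\chi_{0,j}$ be obstacles supported in $\Omega\times(0,a)$ and increasing to $\infty$ there. In this case put $\Gamma=\infty$ for $t\le a$ and $\Gamma=\Gamma_\Omega(x,t-a)$ for $t>a$. The truncations of $\Gamma$ are superparabolic, so every obstacle $\chi$ satisfies
\begin{equation}\label{upper}
 R^{\chi_{0,j}\vee\chi}\le\Gamma+\sup\chi .
\end{equation}
Define
\[
 \theta_j=\chi_{0,j}\vee\chi_{1,j}\vee\dots\vee\chi_{j,j},\qquad u_j=R^{\theta_j},\qquad u=\lim_{j\to\infty}u_j .
\]
A point of $E\cap(\Omega\times I)$ lies in $U_k'\cup U_k''$ for infinitely many $k$, so $u=\infty$ there. If $a>0$, then $u=\infty$ in $\Omega\times(0,a)$. Lemma \ref{l.giant} with $s\uparrow a$ then gives (2).

\emph{Step 3: finiteness outside $E$.} Let $z=(x,t)\in(\Omega\times I)\setminus E$. Choose an integer $K\ge t$ so large that $z\notin2B_k$ for all $k>K$, that $B(z,r_K)\subset\Omega\times(a,\infty)$, and that $\Gamma\le K$ in this ball. Fix $j>K$, and for $K\le l\le j$ let $w_l$ be the potential of
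\[
 \chi_{0,j}\vee\chi_{K+1,j}\vee\dots\vee\chi_{l,j}.
\]
In particular $w_K=R^{\chi_{0,j}}$, and $w_K(z)\le K$ by \eqref{upper}.

For $K<l\le j$, the ball $B(z,r_l)$ meets none of $B_{K+1},\dots,B_l$, and it does not meet $\spt\chi_{0,j}$. Hence $w_l$ and $w_{l-1}$ are $p$-parabolic in it, and they are bounded there by $K+l\le2l$. In $B^-(z,r_l)$ the time variable is less than both $b$ and $l$. Thus \eqref{add} and \eqref{equi} give $w_l(z)-w_{l-1}(z)\le2^{-l}$. Summing, $w_j(z)\le K+1$.

The omitted obstacles $\chi_{1,j},\dots,\chi_{K,j}$ are at most $K$, so the superparabolic function $w_j+K$ lies above $\theta_j$. Therefore
\begin{equation}\label{finite}
 u_j(z)\le2K+1\quad\text{for all }j .
\end{equation}
This completes the proof of (1).

\emph{Step 4: proof of (3).} Let $a=0$ and $b=\infty$. By Lemma \ref{l.max}(1) we have $\int|\nabla u_j|^p\le\sum_kk\eps_k\le1$, and so $u\in\V$.

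If $E\Subset\Oi$, choose an open set $V$ with $G_1\Subset V\Subset\Oi$. One number $K$ works in Step 3 for all $z\in\partial V$. Consider the function equal to $u_j$ in $V$ and to $\min\{u_j,2K+2\}$ outside $V$. By \eqref{finite} it agrees with $u_j$ near $\partial V$, so it is superparabolic. It also lies above $\theta_j$. By minimality, $u_j\le2K+2$ outside $V$.
\end{proof}

\begin{theorem}\label{t.exact}
Let $1<p<\infty$. For $E\subset\Oi$ the following are equivalent.
\begin{enumerate}
\item $E=\{u=\infty\}$ for some superparabolic $u\in L^{|p-2|}_{\loc}(\Oi)$.
\item $E=\{u=\infty\}$ for some nonnegative superparabolic weak supersolution $u\in\V$.
\item $E$ is a $G_\delta$ set and $\capa(E)=0$.
\end{enumerate}
If $E\Subset\Oi$, the function in \textup{(2)} can be taken bounded outside a compact subset of $\Oi$.
\end{theorem}

\begin{proof}
Since $|p-2|<p$, (2) implies (1). Lower semicontinuity and Corollary \ref{c.null} show that (1) implies (3). If (3) holds and $E\neq\emptyset$, then $\ocap(E)=0$ by Theorem \ref{t.choquet}. Apply Proposition \ref{p.construct} with $a=0$ and $b=\infty$. The limit $u\in\V$ is finite almost everywhere, hence superparabolic, and it is a weak supersolution by Theorem \ref{t.basic}.
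\end{proof}

\begin{corollary}
Let $p>2$. A Borel set $B\Subset\Oi$ is an interior polar set if and only if $\capa(B)=0$.
\end{corollary}

\begin{proof}
If $\capa(B)=0$, then $\ocap(B)=0$. So $B$ lies in a $G_\delta$ set $E\Subset\Oi$ of zero capacity, and Theorem \ref{t.exact} applies. The converse is in \cite{AS}. It also follows from Theorem \ref{t.KLP} and Corollary \ref{c.null}, since a function bounded above outside a compact set has no blow-up time.
\end{proof}

\section{The class \texorpdfstring{$\mathfrak M$}{M}}\label{s.M}

In this section $p>2$, and we make no integrability assumption.

\begin{definition}
For $E\subset\Oi$, let $\T(E)$ be the set of times $t>0$ such that $\ocap(E\cap(\Omega\times J))>0$ for every open interval $J$ containing $t$. For $N\subset(0,\infty)$, let $N^-$ be the set of finite limits of strictly increasing sequences in $N$.
\end{definition}

The set $\T(E)$ is relatively closed in $(0,\infty)$. By countable subadditivity,
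\begin{equation}\label{rest}
 \ocap\big(E\setminus(\Omega\times\T(E))\big)=0 .
\end{equation}

\begin{lemma}\label{l.times}
Let $u$ be superparabolic in $\Oi$ and let $N\subset(0,\infty)$ be its set of blow-up times. Then $N$ is relatively closed and nowhere dense, $u=\infty$ on $\Omega\times N^-$, and $\T(\Xi^\downarrow(u))\subset N$.
\end{lemma}

\begin{proof}
Let $t_0>0$, let $D\Subset\Omega$ be a ball, and let $c$ be the minimum of $u$ on $\overline D\times[t_0/2,2t_0]$. By Lemma \ref{l.giant},
\[
 u(x,t)\ge c+\Gamma_D(x,t-s)\qquad\text{for }x\in D,\ s\in N,\ t_0/2<s<t<2t_0 .
\]
Suppose that $s_i\in N$ increase strictly to $t_0$. Then $u(\cdot,t_0)=\infty$ in $D$, and hence in $\Omega$. By lower semicontinuity, $t_0\in N$. Suppose instead that $s_i\in N$ decrease to $t_0$. Then the inequality holds with $s=t_0$, and again $t_0\in N$. Thus $N$ is relatively closed and $u=\infty$ on $\Omega\times N^-$.

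Since $u$ is finite on a dense set, $N$ contains no interval. Over each complementary interval of $N$, Theorem \ref{t.KLP} and Corollary \ref{c.null} show that $\Xi^\downarrow(u)$ has zero capacity.
\end{proof}

\begin{theorem}\label{main}
Let $p>2$. A set $E\subset\Oi$ is equal to $\{u=\infty\}$ for some superparabolic function $u$ in $\Oi$ if and only if
\begin{enumerate}
\item $E$ is a $G_\delta$ set,
\item $\T(E)$ is nowhere dense, and
\item $\Omega\times\T(E)^-\subset E$.
\end{enumerate}
In this case $u$ can be taken nonnegative.
\end{theorem}

\begin{proof}
Necessity follows from lower semicontinuity and Lemma \ref{l.times}, because $\T(\{u=\infty\})$ is contained in the set of blow-up times.

For sufficiency we may assume that $E\ne\emptyset$. Put $N=\T(E)$. For each component $(a,b)$ of $(0,\infty)\setminus N$, put $I=(a,b]\cap\R$. By \eqref{rest}, Proposition \ref{p.construct} applies and gives a function $u_I$. A point of $N\setminus N^-$ is the right endpoint of a component, so $(0,\infty)$ is the disjoint union of $N^-$ and the intervals $I$. Define
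\[
 u=u_I\ \text{ on }\Omega\times I,\qquad u=\infty\ \text{ on }\Omega\times N^- .
\]
By (3) and Proposition \ref{p.construct}(1), we have $\{u=\infty\}=E$. Sets of zero capacity have empty interior, so (2) and \eqref{rest} show that $u$ is finite on a dense set. It remains to prove that $\min\{u,M\}$ is superparabolic near each point $(x_0,t_0)$, for every $M>0$.

We first note that
\begin{equation}\label{lower}
 u(x,t)\ge\Gamma_\Omega(x,t-s)\qquad\text{whenever }s\in N\text{ and }t>s .
\end{equation}
This is trivial if $t\in N^-$. Otherwise $t\in(a,b]$ for a component with $a\ge s$, and Proposition \ref{p.construct}(2) applies. There are now three cases.

If $t_0\notin N$, then near the point $\min\{u,M\}$ agrees with one of the superparabolic functions $\min\{u_I,M\}$.

If $t_0\in N^-$, choose $s\in N$ with $s<t_0$ and $\Gamma_\Omega(x_0,t_0-s)>M$. By \eqref{lower}, $\min\{u,M\}=M$ near the point.

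If $t_0=b$ is the right endpoint of $I$, then $b\in N$. By \eqref{lower} with $s=b$, near the point $\min\{u,M\}$ equals $\min\{u_I,M\}$ for $t\le b$ and equals $M$ for $t>b$. It is therefore the increasing limit, as $i\to\infty$, of the superparabolic functions
\[
 \min\big\{\min\{u_I,M\}+i(t-b)_+,\,M\big\}.\qedhere
\]
\end{proof}

The description of polar sets follows. It does not depend on whether infinities are understood pointwise or in the one-sided sense.

\begin{corollary}\label{c.polar}
Let $p>2$. For an arbitrary set $S\subset\Oi$ the following are equivalent.
\begin{enumerate}
\item $S\subset\{u=\infty\}$ for some superparabolic $u$ in $\Oi$.
\item $S\subset\Xi^\downarrow(u)$ for some superparabolic $u$ in $\Oi$.
\item Every open interval in $(0,\infty)$ contains a nonempty open interval $J$ such that $S\cap(\Omega\times J)$ has zero capacity.
\end{enumerate}
\end{corollary}

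\begin{proof}
Condition (3) says that $N=\T(S)$ is nowhere dense. Lower semicontinuity shows that (1) implies (2), and Lemma \ref{l.times} shows that (2) implies (3). Assume (3). By \eqref{rest} there is a $G_\delta$ set $Z$ of zero capacity containing $S\setminus(\Omega\times N)$. Then $E=Z\cup(\Omega\times N)$ is a $G_\delta$ set with $\T(E)\subset N$, and Theorem \ref{main} applies to it.
\end{proof}

\begin{remark}
Taking $S=\Omega\times N$ with $N$ a Cantor set of positive length, we see that polar sets can have positive Lebesgue measure. Time slices have positive capacity \cite{AKP}. Hence $\Omega\times(\mathbb Q\cap(0,\infty))$ is a countable union of polar sets which is not polar.
\end{remark}

\section{Sharpness}\label{s.sharp}

We finish by showing that the exponent in Theorem \ref{t.exact} cannot be lowered. For $p>2$ the sharpness of the integrability assumption was already observed in \cite{MS}.

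\begin{proposition}
Suppose that $p>2$, or that $1<p<2$ and $n\ge2$. For every $0<s<|p-2|$ there is a superparabolic $u\in L^s_{\loc}(\Oi)$ such that $\capa(\{u=\infty\})>0$.
\end{proposition}

\begin{proof}
Let $p>2$. If $\varphi$ is positive and Lipschitz with $\varphi'\le1$, then $\Gamma_\Omega(x,\varphi(t))$ is a continuous supersolution, since $\Gamma_\Omega$ decreases in time. Take $\varphi=|t-1|+\sigma$ and let $\sigma\downarrow0$. The limit $\mathfrak U_\Omega(x)|t-1|^{-1/(p-2)}$ is superparabolic, belongs to $L^s_{\loc}$, and is infinite on $\Omega\times\{1\}$.

Now let $p<2\le n$, and put $\gamma=p/(2-p)$. Since $s\gamma<p$, we can choose $d$ with $n-p<d<n-s\gamma$. Let $S\subset\Omega$ be a compact Ahlfors $d$-regular set, for instance a self-similar Cantor set. The $r$-neighborhood of $S$ has measure at most $Cr^{n-d}$, so $\dist(\cdot,S)^{-s\gamma}$ is integrable over $\Omega$.

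For $f(y)=C_0(1-|y|^{p'})^{-\gamma}$ in the unit ball, we compute
\[
 A(\nabla f)=(C_0\gamma p')^{p-1}(1-|y|^{p'})^{1-\gamma}y .
\]
Hence $\dive A(\nabla f)\le C(n,p)C_0^{p-2}f\le f/(2-p)$ when $C_0$ is large.

Choose balls $D_i=B(x_i,r_i)\subset\R^n$ with $r_i=\dist(x_i,S)/2$, which form a locally finite family in $\R^n\setminus S$ and are such that the balls $\frac12D_i$ cover $\R^n\setminus S$. The function
\[
 v_i(x,t)=t^{1/(2-p)}r_i^{-\gamma}f\Big(\frac{x-x_i}{r_i}\Big)
\]
is a supersolution in $D_i\times(0,\infty)$ and tends to infinity at the lateral boundary. Extend it by $\infty$ for $x\notin D_i$, and put $u=\inf_iv_i$. Then $u$ is comparable to $t^{1/(2-p)}\dist(x,S)^{-\gamma}$. Each truncation of $u$ is locally a finite minimum of superparabolic functions outside $S\times(0,\infty)$, and is constant near each point of that set. So $u$ is superparabolic, $u\in L^s_{\loc}$, and $\{u=\infty\}=S\times(0,\infty)$.

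The product of $d$-dimensional Hausdorff measure on $S$ with $\mathrm dt$ gives mass at most $Cr^{d+p}$ to each cylinder $B(x,r)\times(t-r^p,t+r^p)$. Thus $S\times[1,2]$ has positive $(d+p)$-dimensional Hausdorff measure in the metric $\max\{|x|,|t|^{1/p}\}$. By \cite[Theorems 1.1 and 1.2]{MS}, a compact set of zero capacity is null for these measures in every dimension greater than $n$. Since $d+p>n$, we conclude that $\capa(S\times[1,2])>0$.
\end{proof}

\begin{thebibliography}{KKKP}

\bibitem[AKP]{AKP} B. Avelin, T. Kuusi and M. Parviainen, \emph{Variational parabolic capacity}, Discrete Contin. Dyn. Syst. 35 (2015), 5665--5688.

\bibitem[AP]{AP} B. Avelin and M. Parviainen, \emph{Wiener's criterion and resolutivity for the $p$-parabolic equation}, arXiv:2610.26466.

\bibitem[AS]{AS} B. Avelin and O. Saari, \emph{Characterizations of interior polar sets for the degenerate $p$-parabolic equation}, arXiv:1510.04515.

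\bibitem[BM]{BM} L. Boccardo and F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992), 581--597.

\bibitem[C1]{C1} G. Choquet, \emph{Potentiels sur un ensemble de capacit\'e nulle. Suites de potentiels}, C. R. Acad. Sci. Paris 244 (1957), 1707--1710.

\bibitem[C2]{C2} G. Choquet, \emph{Forme abstraite du th\'eor\`eme de capacitabilit\'e}, Ann. Inst. Fourier 9 (1959), 83--89.

\bibitem[D]{D} J. Deny, \emph{Sur les infinis d'un potentiel}, C. R. Acad. Sci. Paris 224 (1947), 524--525.

\bibitem[DB]{DB} E. DiBenedetto, \emph{Degenerate parabolic equations}, Springer, 1993.

\bibitem[E]{E} G. C. Evans, \emph{Potentials and positively infinite singularities of harmonic functions}, Monatsh. Math. Phys. 43 (1936), 419--424.

\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

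\bibitem[Ki]{Ki} T. Kilpel\"ainen, \emph{Singular solutions to $p$-Laplacian type equations}, Ark. Mat. 37 (1999), 275--289.

\bibitem[KKKP]{KKKP} J. Kinnunen, R. Korte, T. Kuusi and M. Parviainen, \emph{Nonlinear parabolic capacity and polar sets of superparabolic functions}, Math. Ann. 355 (2013), 1349--1381.

\bibitem[KL]{KL} J. Kinnunen and P. Lindqvist, \emph{Pointwise behaviour of semicontinuous supersolutions to a quasilinear parabolic equation}, Ann. Mat. Pura Appl. 185 (2006), 411--435.

\bibitem[KKS]{KKS} R. Korte, T. Kuusi and J. Siljander, \emph{Obstacle problem for nonlinear parabolic equations}, J. Differential Equations 246 (2009), 3668--3680.

\bibitem[KLP]{KLP} T. Kuusi, P. Lindqvist and M. Parviainen, \emph{Shadows of infinities}, Ann. Mat. Pura Appl. 195 (2016), 1185--1206.

\bibitem[MS]{MS} K. Moring and C. Scheven, \emph{On notions of $p$-parabolic capacity and applications}, arXiv:2409.16066.

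\bibitem[P]{P} M. Pierre, \emph{Parabolic capacity and Sobolev spaces}, SIAM J. Math. Anal. 14 (1983), 522--533.

\bibitem[W]{W} N. A. Watson, \emph{Introduction to heat potential theory}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
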